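\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\quot}{\mathsf{Quot}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\title[Borel--Weil--Bott for Quot schemes: a short proof]{A short proof of the Borel--Weil--Bott theorem for Quot schemes on $\bP^1$}
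\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gautam, Lin, and Sinha on Schur functors of tautological complexes over Quot schemes of $\bP^1$. Serre vanishing reduces it to tensor powers of one universal subbundle, and that case follows by comparing row and column sums of a matrix with entries $0,1,2$. The same count gives the optimal bound on the sizes of the partitions, as predicted by Marian, Oprea, and Sam.
\end{abstract}
\maketitle

\section{Introduction}
Fix a vector bundle $V$ of rank $n$ and degree $-b$ on $\bP^1$, and an integer $0\le r<n$. We write $\quot_d=\quot_d(\bP^1,V,r)$ for the scheme of quotients of $V$ of rank $r$ and degree $d$. The product $\quot_d\times\bP^1$, with projections $\pi$ to $\quot_d$ and $p$ to $\bP^1$, carries a universal sequence
\begin{equation}\label{eq:universal}
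0\to\cS\to p^*V\to\cQ\to0,
\end{equation}
in which $\cS$ is locally free. Vector bundles $K$ and $M$ on $\bP^1$ determine the \emph{tautological complexes}
\[
K^{\{d\}}=R\pi_*(p^*K\otimes\cS),\qquad M^{[d]}=R\pi_*(p^*M\otimes\cQ).
\]
These are perfect, and their tensor products are taken in the derived sense.

For $r=0$, Oprea and Sinha \cite{OS} proposed a formula for the cohomology of exterior powers of tautological bundles on any curve. It was established by Marian and Negu\c{t} \cite{MN}, after work of Marian, Oprea, and Sam \cite{MOS} in genus zero. The paper \cite{MOS} also made conjectures for $r>0$. In that setting, Sinha and Zhang \cite{SZ} computed Euler characteristics, and Lin \cite{Lin} bounded the degrees in which duals of tautological bundles have cohomology. Gautam, Lin, and Sinha \cite{GLS} then determined the cohomology of all Schur functors of small enough size. The purpose of this article is to give a simpler proof of their main theorem.

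\subsection{Cohomology of tautological complexes}
Throughout, we assume that $\quot_d$ is nonempty and has the expected dimension:
\begin{equation}\label{eq:expected}
\dim\quot_d=nd+rb+r(n-r).
\end{equation}
This is part of the hypothesis $d\ge d_0(V,r)$ made in \cite{GLS}. It holds for all large $d$ by \cite{PR}, and for all $d\ge0$ when $V$ is trivial by \cite{Str}. The Schur functor of a partition $\lambda$ is denoted $\bS^\lambda$.

\begin{theorem}[{\cite[Theorem~1.1]{GLS}}]\label{thm:main}
Suppose that the partitions $\mu$ and $\lambda$ satisfy
\[
|\mu|+|\lambda|<\frac{nd+rb+n}{n-r}.
\]
Then the following hold for all vector bundles $K$ and $M$ on $\bP^1$.
\begin{itemize}[leftmargin=2em]
\item[(i)] For $\mu\ne\emptyset$, we have $H^\bullet\bigl(\quot_d,\bS^\mu K^{\{d\}}\otimes\bS^\lambda M^{[d]}\bigr)=0$.
\item[(ii)] The universal quotient induces an isomorphism of graded vector spaces
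\[
\bS^\lambda H^\bullet(V\otimes M)\xrightarrow{\ \sim\ }H^\bullet\bigl(\quot_d,\bS^\lambda M^{[d]}\bigr).
\]
\end{itemize}
\end{theorem}

Rounding one inequality in our proof improves the bound.

\begin{theorem}\label{thm:optimal}
Suppose that $d\ge0$ and $d+b\ge0$, and let $a=\lfloor(d+b)/(n-r)\rfloor$. Both conclusions of Theorem~\ref{thm:main} hold whenever
\[
|\mu|+|\lambda|\le d+r(a+1).
\]
This bound cannot be increased if $H^1(V(a))=0$, in particular if $V$ is trivial or $d$ is large.
\end{theorem}

Taking Euler characteristics gives \cite[Conjectures~1.3.1 and 1.3.2]{MOS} in their whole range.

\begin{cor}
Let $V=\cO_{\bP^1}^{\oplus n}$ and $d\ge0$. For every line bundle $L$ and every $0\le k\le d+r(a+1)$,
\[
\chi\bigl(\quot_d,\wedge^kL^{[d]}\bigr)=\binom{n\chi(L)}{k},\qquad
\chi\bigl(\quot_d,\Sym^kL^{[d]}\bigr)=\binom{n\chi(L)+k-1}{k}.
\]
\end{cor}

These formulas are obtained in \cite{GLS} for $k<(nd+n)/(n-r)$, which can be a smaller range. For $(n,r,d)=(4,2,2)$, it is $k\le5$ rather than $k\le6$.

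\subsection{Proof strategy}
Str\o mme \cite{Str} realized the Quot scheme as a zero locus in a product of two Grassmannians. Applying Bott's theorem to the resulting Koszul complex is the method of \cite{MOS}. It is also used in \cite{Lin,GLS}, and we keep it.

The argument of \cite{GLS}, which is the only earlier proof of Theorem~\ref{thm:main} known to us, tensors this complex with Schur functors of both universal quotient bundles. The terms are expanded by the Cauchy and Littlewood--Richardson rules. They are then treated in four cases, using Horn's inequalities and a new index attached to a pair of weights. Several resolutions by Schur complexes lead from there to arbitrary $K$ and $M$. Two changes make all of these steps unnecessary.

First, we tensor only with powers of one universal \emph{sub}bundle. This is enough, because Theorem~\ref{thm:main} comes down to the vanishing of a complex on $(\bP^1)^N$, which can be tested on high powers of one ample line bundle. Each Grassmannian then carries a Schur functor of a single universal bundle, so only the simplest case of Bott's theorem is needed.

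Second, we do not work out which irreducible summands occur in the Koszul complex. We use only that the highest weight of a summand is a weight of the whole representation. Such weights are recorded by matrices with entries $0,1,2$, and cutting the matrix into four blocks gives two inequalities that finish the proof.

Inequalities of the same shape, and the linear combination of them that we take, appear in Case~2 of the proof of \cite[Lemma~4.4]{GLS}. The block count that yields them here is the one behind the easy direction of the Gale--Ryser theorem \cite{Gale,Ryser}. Related quadratic estimates for Koszul complexes on products of Grassmannians occur in work on quiver orbit closures \cite{Sutar,LW}. No result of \cite{GLS} is used below. We do not revisit its further theorems on extension groups and on partitions of unbounded size.

\medskip
\noindent\textbf{Conventions.} We work over $\bC$, which may be replaced by any algebraically closed field of characteristic zero. A sheaf or complex is called \emph{acyclic} if its (hyper)cohomology groups vanish in every degree, including degree zero. We set
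\[
s=n-r,\qquad e=d+b,
\]
so that the points of $\quot_d$ are the subsheaves $S\subset V$ of rank $s$ and degree $-e$.

\section{Preliminaries}
\subsection{Schur functors}
Let $\lambda$ be a partition of $\ell$, and let $\Pi_\lambda$ be the corresponding irreducible representation of the symmetric group $\mathfrak S_\ell$. For a graded vector space or a perfect complex $E$, one sets $\bS^\lambda E=(\Pi_\lambda\otimes E^{\otimes\ell})^{\mathfrak S_\ell}$, where the factors are permuted with the Koszul sign rule. Invariants are split off by averaging. Hence $\bS^\lambda E$ is a direct summand of a sum of copies of $E^{\otimes\ell}$, and
\begin{equation}\label{eq:schur}
H^\bullet(\bS^\lambda E)=\bigl(\Pi_\lambda\otimes H^\bullet(E^{\otimes\ell})\bigr)^{\mathfrak S_\ell}.
\end{equation}

\subsection{Bott's theorem}
Let $\cA$ be the universal subbundle on the Grassmannian of $k$-planes in $\bC^{k+q}$, and let $\alpha=(\alpha_1\ge\dots\ge\alpha_k\ge0)$. We need the following case of the vanishing half of Bott's theorem \cite{Bott}; see \cite[Corollary~4.1.9]{Weyman}.

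\begin{theorem}[Bott]\label{thm:bott}
The bundle $\bS^\alpha\cA$ is acyclic if two entries of
\[
(q-1,\dots,1,0,\ \alpha_1-1,\alpha_2-2,\dots,\alpha_k-k)
\]
are equal.
\end{theorem}

The integer $i$ in the next lemma is the index introduced in \cite{MOS}; compare \cite[Lemma~3.6]{GLS}.

\begin{lem}\label{lem:index}
If $\bS^\alpha\cA$ is not acyclic, then there is an integer $0\le i\le k$ such that
\[
\alpha_g\ge q+i\quad\text{for }g\le i,\qquad \alpha_g\le i\quad\text{for }g>i.
\]
\end{lem}
\begin{proof}
By Theorem~\ref{thm:bott}, the decreasing sequence $\alpha_g-g$ avoids $\{0,\dots,q-1\}$. Let $i$ be the number of its nonnegative terms. Then $\alpha_i-i\ge q$ if $i>0$, and $\alpha_{i+1}-(i+1)<0$ if $i<k$.
\end{proof}

\section{One line bundle of large degree}
In this section we treat the line bundle $L_{m-1}=\cO_{\bP^1}(m-1)$ for large $m$.

\begin{theorem}\label{thm:one}
Let $0\le N<(nd+rb+n)/s$. For all sufficiently large $m$,
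\[
H^\bullet\Bigl(\quot_d,\bigl(L_{m-1}^{\{d\}}\bigr)^{\otimes N}\Bigr)=
\begin{cases}
\bC\ \text{ in degree }0&\text{if }N=0,\\
0&\text{if }N>0.
\end{cases}
\]
\end{theorem}

\subsection{The Str\o mme embedding}
The construction below is that of \cite[\S4]{Str}. Since $V$ is trivial there, we include a proof for general $V$. Put
\begin{equation}\label{eq:ranks}
k_1=sm-e,\qquad k_2=k_1+s,\qquad r_1=rm+d,\qquad r_2=r_1+r.
\end{equation}
Every sufficiently large $m$ has the following properties:
\begin{itemize}[leftmargin=2em]
\item[(a)] $H^1(V(m-1))=0$, and $H^1(S(m-1))=0$ for every point $S$ of $\quot_d$;
\item[(b)] $h^0(I(m))<k_2$ for every subsheaf $I\subset V$ of rank less than $s$.
\end{itemize}
Indeed, if the line bundle summands of $V$ have degree at most $\delta$, then so do those of any subsheaf. The summands of $S$ therefore have degree at least $-e-(s-1)\delta$, which gives (a). Moreover $h^0(I(m))\le(s-1)(m+\delta+1)$ for large $m$, while $k_2=s(m+1)-e$, which gives (b).

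Fix such an $m$. The spaces $W_1=H^0(V(m-1))$ and $W_2=H^0(V(m))$ have dimensions $k_1+r_1$ and $k_2+r_2$. On
\[
G=\Gr(k_1,W_1)\times\Gr(k_2,W_2),
\]
let $\cA_1$ be the universal subbundle of the first factor and $\cB_2$ the universal quotient bundle of the second. Their ranks are $k_1$ and $r_2$.

\begin{prop}\label{prop:stromme}
The scheme $\quot_d$ is isomorphic to the zero scheme of a regular section of
\[
\cK=\cA_1^\vee\otimes\cB_2\otimes H^0(\cO_{\bP^1}(1))
\]
on $G$, in such a way that $\cA_1$ restricts to $L_{m-1}^{\{d\}}$.
\end{prop}
\begin{proof}
Let $T$ be a scheme of finite type, and write $\pi$ and $p$ also for the projections of $T\times\bP^1$. Let $F$ be a vector bundle on $T\times\bP^1$ with $H^1(F_z(-1))=0$ for all $z\in T$. Then $\pi_*(F(-1))$ and $\pi_*F$ are locally free and commute with base change. The resolution $0\to\cO(-1,-1)\to\cO\to\cO_\Delta\to0$ of the diagonal of $\bP^1$ gives an exact sequence, functorial in $F$,
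\begin{equation}\label{eq:diagonal}
0\to\pi_*(F(-1))\boxtimes\cO(-1)\to\pi_*F\boxtimes\cO\to F\to0.
\end{equation}
In particular, $V(m)$ is the cokernel of a map $\varphi\colon W_1\otimes\cO(-1)\to W_2\otimes\cO$ that is injective at every point of $\bP^1$. The induced map $\cA_1\boxtimes\cO(-1)\to\cB_2\boxtimes\cO$ on $G\times\bP^1$ is a section of $\cK$. Let $Z$ be its zero scheme. A $T$-point of $Z$ is a pair of subbundles $A_i\subset W_i\otimes\cO_T$ of ranks $k_i$ such that $\varphi$ sends $A_1\boxtimes\cO(-1)$ into $A_2\boxtimes\cO$.

By (a) and the functoriality of \eqref{eq:diagonal}, a $T$-point $S\subset p^*V$ of $\quot_d$ gives such a pair, namely $A_1=\pi_*(S(m-1))$ and $A_2=\pi_*(S(m))$.

Conversely, given a pair, define $S$ by the exact sequence
\begin{equation}\label{eq:defS}
0\to A_1\boxtimes\cO(-1)\xrightarrow{\ \varphi\ }A_2\boxtimes\cO\to S(m)\to0.
\end{equation}
Then $S$ is a vector bundle of rank $s$ and fiberwise degree $k_1-sm=-e$, and it comes with a map $S\to p^*V$. For a closed point $z\in T$, let $I\subset V$ be the image of $S_z$. The subspace $H^0(I(m))\subset W_2$ contains the $k_2$-dimensional fiber of $A_2$ at $z$. By (b), $I$ has rank $s$, so $S_z\to V$ is injective. By the local criterion for flatness, $S\to p^*V$ is injective with $T$-flat cokernel, and so it is a $T$-point of $\quot_d$.

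These constructions are mutually inverse. Starting from $S$, we recover it by \eqref{eq:diagonal}. Starting from a pair, we recover $A_2$ by pushing forward \eqref{eq:defS}. In any pair $A_2$ determines $A_1$, because $\varphi$ identifies $A_1\boxtimes\cO(-1)$ with the kernel of $A_2\boxtimes\cO\to p^*V(m)$. Thus $Z\cong\quot_d$. Finally,
\[
\dim G-\rank\cK=k_1r_1+k_2r_2-2k_1r_2=sr_2-rk_1=nd+rb+rs.
\]
This equals $\dim Z$ by \eqref{eq:expected}. As $G$ is smooth, the section is regular.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}\label{sec:koszul}
By Proposition~\ref{prop:stromme}, the Koszul complex gives a finite resolution of $(L_{m-1}^{\{d\}})^{\otimes N}$ on $G$ with terms
\[
\cV_t=\cA_1^{\otimes N}\otimes\wedge^t\bigl(\cA_1\otimes\cB_2^\vee\otimes\bC^2\bigr),\qquad t\ge0.
\]
The term with $N=t=0$ is $\cO_G$, whose cohomology is $\bC$ in degree zero. It therefore suffices to show that $\cV_t$ is acyclic when $N+t>0$.

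If it is not, Lemma~\ref{lem:count} below provides integers $u\ge1$ and $v$ such that $N\ge rv+u(d+u)$ and $sv\ge u(e+u)$. Eliminating $v$, we get
\[
sN\ \ge\ ru(e+u)+su(d+u)\ =\ u(nd+rb+nu)\ \ge\ u(nd+rb+n).
\]
This contradicts $0\le sN<nd+rb+n$. \qed

\subsection{The counting lemma}
\begin{lem}\label{lem:count}
Let $N,t\ge0$ be any integers with $N+t>0$. If $\cV_t$ is not acyclic, then there are integers $u\ge1$ and $v$ such that
\begin{equation}\label{eq:uv}
N\ge rv+u(d+u),\qquad sv\ge u(e+u).
\end{equation}
\end{lem}
\begin{proof}
The bundle $\cV_t$ is obtained from the pair $(\cA_1,\cB_2^\vee)$ through the polynomial representation
\[
R=(\bC^{k_1})^{\otimes N}\otimes\wedge^t\bigl(\bC^{k_1}\otimes\bC^{r_2}\otimes\bC^2\bigr)
\]
of $\GL_{k_1}\times\GL_{r_2}$. By complete reducibility, $\cV_t$ is a direct sum of bundles $\bS^\alpha\cA_1\otimes\bS^\beta\cB_2^\vee$, and each pair of partitions $(\alpha,\beta)$ that occurs is a weight of $R$. Choose a summand that is not acyclic.

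The monomials in the standard basis vectors form a weight basis of $R$. Take a monomial of weight $(\alpha,\beta)$. Let $x_{gh}$ count its wedge factors that involve the $g$th basis vector of $\bC^{k_1}$ and the $h$th basis vector of $\bC^{r_2}$. Wedge factors are distinct, so the $k_1\times r_2$ matrix $X=(x_{gh})$ has entries in $\{0,1,2\}$. We have
\[
\alpha_g=y_g+\sum_hx_{gh},\qquad\beta_h=\sum_gx_{gh},
\]
where the integers $y_g\ge0$ come from $(\bC^{k_1})^{\otimes N}$ and add up to $N$.

By the K\"unneth formula, neither $\bS^\alpha\cA_1$ nor $\bS^\beta\cB_2^\vee$ is acyclic on its Grassmannian. Since $\cB_2^\vee$ is the universal subbundle on $\Gr(r_2,W_2^\vee)=\Gr(k_2,W_2)$, Lemma~\ref{lem:index} applies to both. It gives $0\le i\le k_1$ and $0\le j\le r_2$ with
\begin{align*}
\alpha_g&\ge r_1+i\quad(g\le i),&\alpha_g&\le i\quad(g>i),\\
\beta_h&\ge k_2+j\quad(h\le j),&\beta_h&\le j\quad(h>j).
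\end{align*}
Here $i\ge1$, because $|\alpha|=N+t>0$.

Cut $X$ after row $i$ and column $j$, and write $|\cdot|$ for the sum of the entries of a block:
\[
X=\begin{pmatrix}X_{11}&X_{12}\\X_{21}&X_{22}\end{pmatrix}.
\]
The block $X_{11}$ has $ij$ entries, each at most $2$. Each of the $r_2-j$ columns of $X_{12}$ has sum at most $j$, and each of the $k_1-i$ rows of $X_{21}$ has sum at most $i$. Summing the first $i$ rows of $X$, and then its first $j$ columns, we find
\begin{align*}
i(r_1+i)&\le N+|X_{11}|+|X_{12}|\le N+2ij+j(r_2-j),\\
j(k_2+j)&\le|X_{11}|+|X_{21}|\le2ij+i(k_1-i).
\end{align*}
Equivalently,
\begin{equation}\label{eq:ij}
N\ge ir_1-jr_2+(i-j)^2,\qquad ik_1-jk_2\ge(i-j)^2.
\end{equation}
The second inequality gives $jk_2\le ik_1<ik_2$, so $u=i-j$ is positive. Set $v=um-j$. By \eqref{eq:ranks}, we have $ir_1-jr_2=rv+ud$ and $ik_1-jk_2=sv-ue$, which turns \eqref{eq:ij} into \eqref{eq:uv}.
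\end{proof}

\section{Arbitrary vector bundles}
We now deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:one}. The Grassmannians play no further role.

\subsection{Vanishing for the universal subsheaf}
\begin{prop}\label{prop:sub}
Let $0<N<(nd+rb+n)/s$. For any vector bundles $K_1,\dots,K_N$ on $\bP^1$, the complex $K_1^{\{d\}}\otimes\dots\otimes K_N^{\{d\}}$ is acyclic.
\end{prop}
\begin{proof}
Let $Y=(\bP^1)^N$, and let $\cS_i$ be the pullback of $\cS$ to $\quot_d\times Y$ along the $i$th factor of $Y$. Consider the bounded complex with coherent cohomology
\[
\cF=R\,\mathrm{pr}_{Y*}(\cS_1\otimes\dots\otimes\cS_N).
\]
We can compute the cohomology of $\cS_1\otimes\dots\otimes\cS_N\otimes\mathrm{pr}_Y^*(K_1\boxtimes\dots\boxtimes K_N)$ by pushing forward to either $\quot_d$ or $Y$. The K\"unneth and projection formulas then give
\begin{equation}\label{eq:kunneth}
H^\bullet\bigl(\quot_d,K_1^{\{d\}}\otimes\dots\otimes K_N^{\{d\}}\bigr)\cong
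H^\bullet\bigl(Y,\cF\otimes(K_1\boxtimes\dots\boxtimes K_N)\bigr).
\end{equation}
So it suffices to prove that $\cF=0$.

By Theorem~\ref{thm:one} and \eqref{eq:kunneth}, the twist $\cF(m,\dots,m)$ is acyclic for all large $m$. By Serre's theorems, for large $m$ each twisted cohomology sheaf $\cH^q(\cF)(m,\dots,m)$ is globally generated and has no higher cohomology. The second property shows that its space of sections is $H^q(Y,\cF(m,\dots,m))=0$. The first then forces $\cH^q(\cF)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Twisting \eqref{eq:universal} by $p^*M$ and pushing forward gives an exact triangle
\begin{equation}\label{eq:triangle}
M^{\{d\}}\to H^\bullet(V\otimes M)\otimes\cO_{\quot_d}\xrightarrow{\ \epsilon_M\ }M^{[d]}\xrightarrow{\ +1\ }.
\end{equation}
We first prove the theorem for tensor products.

\begin{theorem}\label{thm:tensor}
Let $K_1,\dots,K_k$ and $M_1,\dots,M_\ell$ be vector bundles on $\bP^1$, where $k+\ell<(nd+rb+n)/s$.
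\begin{itemize}[leftmargin=2em]
\item[(i)] If $k>0$, then $\bigotimes_{i=1}^kK_i^{\{d\}}\otimes\bigotimes_{j=1}^\ell M_j^{[d]}$ is acyclic.
\item[(ii)] If $k=0$, then $\epsilon_{M_1}\otimes\dots\otimes\epsilon_{M_\ell}$ induces an isomorphism
\[
\bigotimes_{j=1}^\ell H^\bullet(V\otimes M_j)\xrightarrow{\ \sim\ }H^\bullet\Bigl(\quot_d,\bigotimes_{j=1}^\ell M_j^{[d]}\Bigr).
\]
\end{itemize}
\end{theorem}
\begin{proof}
We use induction on $\ell$, for all $k$ at once. For $\ell=0$, part (i) is Proposition~\ref{prop:sub} and part (ii) is the case $N=0$ of Theorem~\ref{thm:one}. For $\ell>0$, set
\[
E=\bigotimes_{i=1}^kK_i^{\{d\}}\otimes\bigotimes_{j=1}^{\ell-1}M_j^{[d]}.
\]
The complex $E\otimes M_\ell^{\{d\}}$ is acyclic by the case $(k+1,\ell-1)$. Tensoring the triangle \eqref{eq:triangle} for $M_\ell$ with $E$, we see that $\epsilon_{M_\ell}$ induces an isomorphism
\[
H^\bullet(\quot_d,E)\otimes H^\bullet(V\otimes M_\ell)\xrightarrow{\ \sim\ }H^\bullet\bigl(\quot_d,E\otimes M_\ell^{[d]}\bigr).
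\]
Both parts now follow from the case $(k,\ell-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:tensor} with every $K_i=K$, every $M_j=M$, and $\ell=|\lambda|$. If $\mu\ne\emptyset$, then $(K^{\{d\}})^{\otimes|\mu|}\otimes(M^{[d]})^{\otimes\ell}$ is acyclic. The complex in (i) is a direct summand of a sum of copies of it, so it is acyclic too. For (ii), the isomorphism
\[
H^\bullet(V\otimes M)^{\otimes\ell}\xrightarrow{\ \sim\ }H^\bullet\bigl(\quot_d,(M^{[d]})^{\otimes\ell}\bigr)
\]
is induced by $\epsilon_M^{\otimes\ell}$, and is therefore $\mathfrak S_\ell$-equivariant. Tensor it with $\Pi_\lambda$, take invariants, and use \eqref{eq:schur}.
\end{proof}

\begin{rem}
Taking invariants under a product of symmetric groups gives the version with several Schur functors, \cite[Theorem~5.5]{GLS}. Also, the derived fiber of $\cF$ at $(x_1,\dots,x_N)$ computes the cohomology of $\bigotimes_i\cS|_{\quot_d\times\{x_i\}}$. This bundle is thus acyclic for $N$ as in Proposition~\ref{prop:sub}, which recovers \cite[Theorem~1.11]{GLS}.
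\end{rem}

\subsection{The optimal size constraint}
\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
The bound on the number of tensor factors was used only in Section~\ref{sec:koszul}, to exclude integer solutions of \eqref{eq:uv} with $u\ge1$. Suppose that $d,e\ge0$, and take such a solution. Then $sv\ge e+1$, so $v\ge a+1$ because $v$ is an integer. Hence
\[
N\ge rv+u(d+u)\ge r(a+1)+d+1.
\]
There is thus no solution when $N\le d+r(a+1)$, and all the proofs above apply in this range.

Now suppose that $H^1(V(a))=0$, and take $M=\cO_{\bP^1}(a)$. Every quotient $Q$ of $V$ has $H^1(Q(a))=0$, so $M^{[d]}$ is a vector bundle of rank $\rho=d+r(a+1)$. On the other hand,
\[
h^0(V\otimes M)=\rho+s(a+1)-e\ge\rho+1.
\]
Therefore $\wedge^{\rho+1}M^{[d]}=0$, while $\wedge^{\rho+1}H^\bullet(V\otimes M)\ne0$. So the conclusion of Theorem~\ref{thm:main}(ii) fails for a partition of size $\rho+1$.
\end{proof}

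\end{document}
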